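\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\newcommand{\R}{{\mathbb R}}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\ep}{\varepsilon}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\APS}{\mathrm{APS}}
\newcommand{\aAPS}{\mathrm{aAPS}}
\newcommand{\FE}{F\hspace{-0.8mm}E}
\newcommand{\Adach}{{\widehat{\mathrm{A}}}}
\newcommand{\TAdach}{{\mathrm{T}\widehat{\mathrm{A}}}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\Div}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{maintheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}

\title[A short proof of the Lorentzian index theorem]{A short proof of the index theorem for Lorentzian manifolds with spacelike boundary}
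\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of B\"ar and Strohmaier that the Dirac operator of a compact globally hyperbolic spacetime is Fredholm under Atiyah-Patodi-Singer boundary conditions and satisfies the Atiyah-Patodi-Singer index formula.
The microlocal analysis of the earlier proofs is replaced by one commutator identity for the resolvent of the spatial Dirac operator.
No product structure near the boundary is assumed, and the boundary operators may have kernels.
\end{abstract}
\maketitle


\section*{Introduction}

The index theorem of Atiyah, Patodi and Singer \cite{APS1} concerns Dirac operators on Riemannian manifolds with boundary, and its Fredholm theory rests on ellipticity.
B\"ar and Strohmaier \cite{BS} discovered that the same boundary conditions lead to the same index formula on a Lorentzian manifold with spacelike boundary, although the Dirac operator is then hyperbolic.
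The purpose of this article is to show that the passage from the Riemannian to the Lorentzian theorem needs only the solvability of the Cauchy problem and elementary Hilbert space theory.
From Theorems~\ref{thm:Fredholm} and \ref{thm:formula} below we obtain their result in full.

\begin{maintheorem}[B\"ar and Strohmaier]
Let $(M,g)$ be an even-dimensional Lorentzian spin manifold which is compact, time-oriented and globally hyperbolic, and whose boundary consists of a past and a future smooth spacelike Cauchy hypersurface $\Sigma_-$ and $\Sigma_+$.
Then $D_\APS:\FE^0_\APS(M;S^+M)\to L^2(M;S^-M)$ is a Fredholm operator and
$$
\ind[D_\APS]
=
\int_M \Adach(\nabla)+\int_{\partial M}\TAdach(g)-\frac{h(A_-)+h(A_+)+\eta(A_-)-\eta(A_+)}{2}\,.
$$
\end{maintheorem}

Here $D_\APS$ is the Dirac operator on spinors of positive chirality and finite energy which satisfy the Atiyah-Patodi-Singer conditions.
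The integrands are the $\Adach$-form of the Levi-Civita connection and its transgression.
The Dirac operator $A_\pm$ of $\Sigma_\pm$ has $\eta$-invariant $\eta(A_\pm)$ and a kernel of dimension $h(A_\pm)$.

The difficulty lies in the Fredholm property.
Let $A_t$ be the Dirac operators on the leaves of a foliation by Cauchy hypersurfaces and let $Q(t)$ be the wave evolution.
One has to show that $Q(t)$ intertwines the negative spectral projections of $A_0$ and $A_t$ modulo compact operators.
Differentiating in $t$ is not enough.
The principal symbol of $A_t$ moves with the metric, so the derivative of the spectral projection is in general not compact.

The proofs known to us overcome this by microlocal analysis.
In \cite[Lemma~2.6 and App.~A]{BS} the evolution is described as a Fourier integral operator, and its principal symbol is composed with those of the spectral projections.
Shen and Wrochna \cite{SW}, who also treat infinite time intervals, prove a version of Egorov's theorem in a time-dependent pseudodifferential calculus.
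The local index theorem of \cite{BSlocal} covers more general operators with product structure near the boundary and uses Feynman parametrices and Hadamard expansions.
There is a functional analytic treatment of the identity between index and spectral flow, due to van den Dungen and Ronge \cite{vdDR}.
In it the Fredholm property is a hypothesis, and an example shows that it does not follow from their other assumptions.
The recent equivariant theorem of Islam and Ronge \cite{IR} builds on the results of \cite{BS}.

We use the following observation instead.
Suppose that $A=A_t$ is invertible, let $P$ be its negative spectral projection, and put $R=(A-\rmi\lambda)^{-1}$.
With a dot for the time derivative,
$$
[A,\dot RR]=-\dot R-\dot AR^2 .
$$
On integrating over $\lambda\in\R$, the first term on the right gives $2\pi\dot P$ and the second gives zero.
So $\dot P$ is the commutator of $A$ with a \emph{compact} operator, and one integration by parts in time shows that $Q^*PQ$ is constant modulo compact operators.
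This is Lemma~\ref{lem:key}.
It involves no symbols, and it also shows that $Q^*PQ$ is norm continuous.
Therefore the two sides of the index formula have the same jumps when the future boundary moves, and the formula follows without introducing the spectral flow.
The Riemannian input is the same as in \cite{BS}, namely the Atiyah-Patodi-Singer theorem and the continuity of the $\eta$-invariant up to its jumps.
No result of the papers on Lorentzian index theory is used.

Solving a commutator equation by a resolvent integral and then integrating by parts is the classical method of proof of the adiabatic theorem, see Kato \cite{Kato}, Avron, Seiler and Yaffe \cite{ASY}, and Nenciu \cite{Nenciu}.
The idea that high energy can take the place of slow time dependence occurs in Howland's work on Floquet operators \cite{Howland}.
Related correction terms are used for Dirac operators in external fields on Minkowski space in \cite{LM,DDMS}, and a link between the pseudodifferential approach and adiabatic theory is pointed out in \cite{SW}.
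What we add is that the first step of this method, carried out with resolvents alone, suffices for the index theorem.
The formulation in terms of pairs of projections follows \cite{BH,vdDR}, and the final continuity argument condenses the two in \cite[Sec.~4]{BS}.

The plan of the article is this.
Section~\ref{sec:setup} brings the Dirac operator into the form $\partial_t-\rmi A_t$.
Section~\ref{sec:Cauchy} contains the resolvent computation.
The Fredholm property is deduced in Section~\ref{sec:Fredholm} and the index formula in Section~\ref{sec:formula}.
In Section~\ref{sec:remarks} we discuss twisted spin$^c$-Dirac operators, the complementary boundary conditions and the regularity of solutions.


\section{Setup and reductions}
\label{sec:setup}

We work in the setting of \cite{BS}.
Thus $M$ is the region between two disjoint compact smooth spacelike Cauchy hypersurfaces of a globally hyperbolic spin manifold of even dimension $n+1$.
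By \cite[Thm.~1.2]{BeSa} and \cite[Thm.~1]{Mueller} we can write
$$
M=[0,1]\times\Sigma,\qquad g=-N^2dt^2+g_t ,
$$
with a smooth lapse function $N>0$ and Riemannian metrics $g_t$ on the slices $\Sigma_t=\{t\}\times\Sigma$, where $\Sigma_0=\Sigma_-$ and $\Sigma_1=\Sigma_+$.
The restriction of $S^+M$ to $\Sigma_t$ is the spinor bundle of $(\Sigma_t,g_t)$.
We denote its Dirac operator by $A_t$, so that $A_0=A_-$ and $A_1=A_+$, and we write $P_I(t)$ for the spectral projection of $A_t$ belonging to $I\subset\R$.

Let $D:C^\infty(M;S^+M)\to C^\infty(M;S^-M)$ be the Dirac operator and let $\FE^0(M;D)$ be the completion of $C^\infty(M;S^+M)$ in the graph norm $(\|u\|_{L^2}^2+\|Du\|_{L^2}^2)^{1/2}$.
As $M$ is compact, it does not matter which Hermitian metrics and which smooth measure define the $L^2$-norms.
Elements of $\FE^0(M;D)$ have boundary values in $L^2$ by Lemma~\ref{lem:H1} below.
The operator $D_\APS$ is the restriction of $D$ to
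$$
\FE^0_\APS(M;S^+M)=\{u\in\FE^0(M;D)\mid P_{[0,\infty)}(0)(u|_{\Sigma_0})=0,\ P_{(-\infty,0]}(1)(u|_{\Sigma_1})=0\}.
$$

\subsection{The integral terms}
\label{sec:integral}

Call a Riemannian metric $\hat g$ on $M$ \emph{adapted} if it is a product on some collar of $\partial M$ and induces the same metric on $\partial M$ as $g$.
The form $\TAdach(g)$ is defined as the Chern-Weil transgression from $\nabla$ to the Levi-Civita connection of an adapted metric.
Hence, by Stokes' theorem,
\begin{equation}
\int_M\Adach(\nabla)+\int_{\partial M}\TAdach(g)=\int_M\Adach(\hat g).
\label{eq:Stokes}
\end{equation}
This number is the same for all adapted metrics.
Indeed, given two of them, consider the automorphism of $TM|_{\partial M}$ which fixes $T\partial M$ and maps one inward unit normal to the other.
It is linearly homotopic to the identity through automorphisms, so it extends to $TM$.
Conjugating one Levi-Civita connection by this extension preserves its $\Adach$-form and makes the pullbacks of the two connections to $\partial M$ equal.
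Their transgression then vanishes on $\partial M$.
Thus \eqref{eq:Stokes} depends on $g$ only through the metric induced on $\partial M$.

\subsection{Removing the lapse function}

The next lemma combines two known devices, a normalization of the lapse at the boundary as in \cite[Sec.~2]{IR} and a conformal change as in \cite[Sec.~4.1]{DGM}.

\begin{lem}\label{lem:lapse}
It suffices to prove the Main Theorem in the case $N\equiv1$.
\end{lem}

\begin{proof}
For $\ep>0$ choose $\phi\in C^\infty([0,1])$ with $|\phi|\le\ep$ and $-\ep\le\phi'\le1$, such that $\phi=0$ and $\phi'=1$ at both endpoints.
The function $\tau=t+(N-1)\phi(t)$ satisfies
$$
d\tau=\big(1+(N-1)\phi'\big)\,dt+\phi\,dN,
\qquad
1+(N-1)\phi'\ge\min(1,N)-\ep|N-1| .
$$
So $d\tau$ is timelike for small $\ep$.
Along $\partial M$ we have $\tau=t$, and $d\tau=N\,dt$ is a unit covector.
The flow of $\grad\tau/g(\grad\tau,\grad\tau)$ therefore gives a new splitting of $M$, with time function $\tau$, whose lapse is $1$ on $\partial M$.

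We may thus assume $N|_{\partial M}=1$.
The metric $g'=N^{-2}g$ has lapse $1$ everywhere and agrees with $g$ along $\partial M$.
By Section~\ref{sec:integral}, the right hand side of the index formula is the same for $g$ and $g'$.
By the conformal covariance of the Dirac operator \cite{Baum}, we have $D'=N^{(n+2)/2}\,D\,N^{-n/2}$ under the canonical identification of the spinor bundles.
Multiplication by a power of $N$ is an isomorphism of $L^2$ and does not change boundary values.
Hence $D'_\APS$ and $D_\APS$ differ by isomorphisms of their domains and targets.
\end{proof}

\subsection{Reduction to a fixed Hilbert space}

From now on $g=-dt^2+g_t$.
Let $\beta$ be Clifford multiplication by $-\partial_t$.
The hypersurface formula \cite[Eq.~(3.6)]{BGM} reads
$$
D=\beta\big(\nabla_{\partial_t}+\tfrac12\Div\partial_t-\rmi A_t\big).
$$
Our signs are those of \cite[Secs.~1 and 4]{BS}.
In particular, $M$ is oriented so that the positive Dirac operator of the Riemannian product $dt^2+g_0$ is $\partial_t+A_0$ followed by Clifford multiplication.

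The $t$-lines are geodesics, so parallel transport along them preserves the Hermitian metrics of the spinor bundles of the slices.
Write the volume element of $g_t$ as $\rho^2$ times that of $g_0$, with $\rho>0$.
Then $\frac12\Div\partial_t=\dot\rho/\rho$.
Parallel transport followed by multiplication with $\rho$ identifies $L^2(\Sigma_t;S^+M)$ unitarily with $\HH:=L^2(\Sigma_0;S^+M)$.
We make this identification, drop the isomorphism $\beta$, and keep the names of the operators.
Then
$$
D=\partial_t-\rmi A_t\qquad\text{on }L^2([0,1];\HH).
$$
Let $W\subset\HH$ be the Sobolev space of order one.
The $A_t$ form a smooth family of symmetric elliptic differential operators of first order on a closed manifold.
Hence each $A_t$ is selfadjoint with domain $W$, the inclusion $W\subset\HH$ is compact, and $t\mapsto A_t$ is smooth in the norm of bounded operators $W\to\HH$.


\section{The wave evolution}
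\label{sec:Cauchy}

The operator $D$ is a symmetric hyperbolic system.
So the equation $Du=f$, with smooth $f$ and smooth initial values on any one slice, has a unique smooth solution on $M$, see \cite{Friedrichs} or \cite[Ch.~IV]{Taylor}.
For smooth $u$ and $w$ the inner product of $\HH$, taken linear in its first argument, satisfies
\begin{equation}
\frac{d}{dt}\langle u,w\rangle=\langle Du,w\rangle+\langle u,Dw\rangle .
\label{eq:Green}
\end{equation}
Hence the map $u(0)\mapsto u(t)$ on smooth solutions of $Du=0$ extends to a unitary operator $Q(t)$ on $\HH$.
Both $Q$ and $Q^*$ are strongly continuous in $t$.

\begin{lem}\label{lem:H1}
The map $u\mapsto v=Q^*u$ extends to an isomorphism $\FE^0(M;D)\to H^1([0,1];\HH)$, and $\dot v=Q^*Du$.
\end{lem}

\begin{proof}
For smooth $u$ we integrate \eqref{eq:Green} with $w=Qy$, where $y\in\HH$ is smooth, and obtain $\dot v=Q^*Du$.
So the graph norm of $u$ is the $H^1$-norm of $v$.
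The image is dense because $v\mapsto(v(0),Q\dot v)$ is an isomorphism $H^1([0,1];\HH)\to\HH\oplus L^2([0,1];\HH)$, and all smooth pairs occur as $(u(0),Du)$.
\end{proof}

\begin{rem}
Conversely, let $u\in C^0([0,1];\HH)$ satisfy $Du\in L^2$ in the sense of distributions.
Testing against $\varphi(t)Q(t)y$ with $\varphi\in C_c^\infty((0,1))$ and smooth $y$ shows that $Q^*u\in H^1([0,1];\HH)$.
So our definition of $\FE^0(M;D)$ agrees with the one by spinors of finite energy in \cite[Sec.~2]{BS}.
\end{rem}

\subsection{Evolution of the spectral projections}

For $a\in\R$ we define the orthogonal projections
$$
\Pi_a(t):=Q(t)^*\,P_{(-\infty,a]}(t)\,Q(t).
$$

\begin{lem}\label{lem:key}
Let $J\subset[0,1]$ be a compact interval such that $a\notin\spec(A_t)$ for all $t\in J$.
Then $\Pi_a$ is norm continuous on $J$, and $\Pi_a(t_2)-\Pi_a(t_1)$ is compact for all $t_1,t_2\in J$.
\end{lem}

\begin{proof}
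For $t\in J$ and $\lambda\in\R$ write $A=A_t$ and $R=R_\lambda=(A-a-\rmi\lambda)^{-1}$.
The operators $(A-a)^{-1}:\HH\to W$ are continuous in $t$ and hence uniformly bounded on $J$.
By the spectral theorem, $\|(A-a)R\|\le1$ and $\|R\|\le C(1+|\lambda|)^{-1}$.
Thus $R:\HH\to W$ is bounded uniformly in $t$ and $\lambda$, and so are $\dot AR$ and $\ddot AR$ on $\HH$.
It follows that the three operators
$$
R,\qquad \dot R=-R\dot AR,\qquad \ddot R=2R(\dot AR)^2-R\ddot AR
$$
are compact, norm continuous in $(t,\lambda)$, and of norm $O((1+|\lambda|)^{-1})$.
A product of two of them is integrable in $\lambda$.
Therefore
$$
K(t):=\frac{\rmi}{2\pi}\int_\R\dot RR\,d\lambda
$$
is a family of compact operators which is continuously differentiable in norm.

On $W$ we have
\begin{equation}
[A,\dot RR]=(A-a-\rmi\lambda)\dot RR-\dot RR(A-a-\rmi\lambda)=-\dot AR^2-\dot R .
\label{eq:commutator}
\end{equation}
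Put $Y=R+\rmi\dot RR$, which maps $\HH$ to $W$.
Let $u=Qx$ and $w=Qy$ with smooth $x,y\in\HH$.
Since $\dot u=\rmi Au$, $\dot w=\rmi Aw$ and $[A,R]=0$, equation \eqref{eq:commutator} and the symmetry of $\dot A$ give
\begin{equation}
\frac{d}{dt}\langle Yu,w\rangle
=\big\langle(\dot Y-\rmi[A,Y])u,w\big\rangle
=\big\langle\rmi\,\partial_t(\dot RR)\,u,w\big\rangle-\langle R^2u,\dot Aw\rangle .
\label{eq:derivative}
\end{equation}
As $L\to\infty$, the spectral theorem and $\partial_\lambda R=\rmi R^2$ yield
\begin{align*}
\frac1{2\pi}\int_{-L}^LR\,d\lambda&=\frac1\pi\arctan\big(L(A-a)^{-1}\big)\longrightarrow\tfrac12-P_{(-\infty,a]}(t)&&\text{strongly},\\
\int_{-L}^LR^2\,d\lambda&=\rmi\,(R_{-L}-R_L)\longrightarrow0&&\text{in norm, uniformly on $J$}.
\end{align*}
We integrate \eqref{eq:derivative} over $t\in[t_1,t_2]$ and $\lambda\in[-L,L]$, divide by $2\pi$, and let $L\to\infty$.
The result is
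$$
\Big[\big\langle\big(\tfrac12-P_{(-\infty,a]}+K\big)u,w\big\rangle\Big]_{t_1}^{t_2}=\int_{t_1}^{t_2}\langle\dot Ku,w\rangle\,dt .
$$
Since $\langle u,w\rangle$ is constant and $x,y$ range over a dense subspace, this means
\begin{equation}
\Pi_a(t_2)-\Pi_a(t_1)=\Big[Q^*KQ\Big]_{t_1}^{t_2}-\int_{t_1}^{t_2}Q^*\dot KQ\,dt .
\label{eq:key}
\end{equation}
A norm continuous family of compact operators stays norm continuous when it is conjugated by a strongly continuous family of unitaries.
This applies to $K$ and $\dot K$.
So the right hand side of \eqref{eq:key} is compact and is norm continuous in $t_1$ and $t_2$.
\end{proof}

We call a compact interval $J\subset[0,1]$ a \emph{gap interval} for $a>0$ if $\pm a\notin\spec(A_t)$ for all $t\in J$.
The spectra are discrete, and invertibility is an open condition on bounded operators $W\to\HH$.
Hence every point of $[0,1]$ has a neighborhood in $[0,1]$ which is a gap interval for some $a$.
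We put $p:=P_{(-\infty,0)}(0)$.

\begin{cor}\label{cor:compact}
The operator $\Pi_0(t)-p$ is compact for every $t\in[0,1]$.
\end{cor}

\begin{proof}
The difference $\Pi_a(t)-\Pi_0(t)$ has finite rank.
By Lemma~\ref{lem:key}, the class of $\Pi_0(t)$ modulo compact operators is constant on each gap interval, and hence on $[0,1]$.
Finally, $\Pi_0(0)-p$ is the projection onto $\ker A_0$.
\end{proof}


\section{The Fredholm property}
\label{sec:Fredholm}

We recall the index of a pair of projections \cite{ASS}, together with the proofs of what we need.

\begin{lem}\label{lem:pairs}
Let $q_1,q_2,q_3$ be orthogonal projections on $\HH$ with compact differences.
Then $q_2:\im q_1\to\im q_2$ is Fredholm.
Its index, denoted by $\ind(q_1,q_2)$, satisfies
\begin{itemize}
\item[(a)] $\ind(q_1,q_3)=\ind(q_1,q_2)+\ind(q_2,q_3)$;
\item[(b)] $\ind(q_1,q_2)=0$ if $\|q_1-q_2\|<1$;
\item[(c)] $\ind(q_1,q_2)=-\rk(q_2-q_1)$ if $\im q_1\subset\im q_2$.
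\end{itemize}
\end{lem}

\begin{proof}
We have $q_1q_2=1+q_1(q_2-q_1)$ on $\im q_1$ and $q_2q_1=1+q_2(q_1-q_2)$ on $\im q_2$.
So the map is Fredholm, and it is invertible if $\|q_1-q_2\|<1$.
On $\im q_1$ the operators $q_3q_2$ and $q_3$ differ by the compact operator $q_3(q_2-q_1)$, which gives (a).
In case (c) the map is the inclusion.
\end{proof}

\begin{theorem}\label{thm:Fredholm}
The operator $D_\APS$ is Fredholm and $\ind[D_\APS]=\ind(p,\Pi_0(1))$.
\end{theorem}

\begin{proof}
Put $q=\Pi_0(1)$ and let $T:\im p\to\im q$ be the restriction of $q$.
It is Fredholm by Corollary~\ref{cor:compact} and Lemma~\ref{lem:pairs}.
Lemma~\ref{lem:H1} identifies $D_\APS$ with
$$
\frac{d}{dt}:\{v\in H^1([0,1];\HH)\mid v(0)\in\im p,\ q\,v(1)=0\}\longrightarrow L^2([0,1];\HH).
$$
The kernel consists of the constant functions with value in $\ker T$.
A function $f$ lies in the image if and only if $q(x+\int_0^1f\,dt)=0$ for some $x\in\im p$.
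So the image is the preimage of $\im T$ under the continuous surjection $L^2([0,1];\HH)\to\im q$, $f\mapsto q\int_0^1f\,dt$.
It is therefore closed and has the same codimension as $\im T$ has in $\im q$.
\end{proof}


\section{The index formula}
\label{sec:formula}

We now let the future boundary move.
Fix a smooth function $\chi:[0,1]\to[0,1]$ which is $0$ near $0$ and $1$ near $1$.
For $t\in[0,1]$ consider the Riemannian metric $\hat g_t=ds^2+g_{t\chi(s)}$ on $[0,1]\times\Sigma$.
It is a product near the boundary, where it induces $g_0$ and $g_t$.
We compare the two functions
\begin{align*}
j(t)&:=\ind(p,\Pi_0(t)),\\
G(t)&:=\int_{[0,1]\times\Sigma}\Adach(\hat g_t)-\frac{h(A_0)+h(A_t)+\eta(A_0)-\eta(A_t)}{2}\,.
\end{align*}
On a gap interval for $a$, let $m_+(t)$ and $m_-(t)$ be the numbers of eigenvalues of $A_t$ in $(0,a)$ and in $(-a,0)$, counted with multiplicity.
We use two classical facts of Riemannian index theory.
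\begin{itemize}
\item[(i)]
The number $G(t)$ is an integer.
Indeed, it is the index of the Riemannian Dirac operator of $\hat g_t$ under Atiyah-Patodi-Singer conditions \cite[Thms.~3.10 and 4.2]{APS1}.
\item[(ii)]
The function $\eta(A_t)-m_+(t)+m_-(t)$, which is the contribution to the $\eta$-invariant of the spectrum outside $(-a,a)$, is continuous on a gap interval for $a$ \cite[Secs.~2 and 7]{APS3}.
\end{itemize}

Let $J$ be a gap interval for $a$.
By Lemma~\ref{lem:pairs} (a) and (c),
$$
j(t)-m_+(t)=\ind(p,\Pi_a(t)).
$$
Since $\Pi_a$ is norm continuous by Lemma~\ref{lem:key}, parts (a) and (b) show that $j-m_+$ is constant on $J$.

The projection $P_{(-a,a)}(t)$ is given by the integral of the resolvent over the circle $|z|=a$.
So it is norm continuous on $J$, and its rank $m_+(t)+h(A_t)+m_-(t)$ is constant.
Subtracting this rank from the function in (ii), we see that $\eta(A_t)-h(A_t)-2m_+(t)$ is continuous.
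The $\Adach$-integral is continuous in $t$ as well.
Hence $G-m_+$ is continuous on $J$.

Thus $j-G$ is continuous on every gap interval, and therefore on $[0,1]$.
It is integer valued by (i), so it is constant.
The form $\Adach(\hat g_0)$ is pulled back from $\Sigma$ and has no component of top degree, so $G(0)=-h(A_0)$.
Lemma~\ref{lem:pairs}~(c) gives $j(0)=-h(A_0)$ too.
Consequently $j(1)=G(1)$.
The metric $\hat g_1$ is adapted, and with \eqref{eq:Stokes} we arrive at the following.

\begin{theorem}\label{thm:formula}
We have
\[
\pushQED{\qed}
\ind(p,\Pi_0(1))=\int_M\Adach(\nabla)+\int_{\partial M}\TAdach(g)-\frac{h(A_-)+h(A_+)+\eta(A_-)-\eta(A_+)}{2}\,.\qedhere
\popQED
\]
\end{theorem}

Together with Lemma~\ref{lem:lapse} and Theorem~\ref{thm:Fredholm}, this proves the Main Theorem.


\section{Concluding remarks}
\label{sec:remarks}

The argument also gives the twisted spin$^c$ version \cite[Thm.~7.1]{BS}.
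There the determinant line bundle $L$ and a Hermitian bundle $E$ carry metric connections, and $\Adach$ is replaced by $\Adach\wedge e^{c_1(\nabla^L)/2}\wedge\mathrm{ch}(\nabla^E)$, in the transgression as well.
The reasoning of Section~\ref{sec:integral} shows that the sum of the two integrals depends only on the metric and the connections induced on $\partial M$.
In Lemma~\ref{lem:lapse} one keeps $\nabla^L$ and $\nabla^E$ fixed.
In Section~\ref{sec:formula} one pulls back $L$ and $E$, with their connections, along the map $(s,x)\mapsto(t\chi(s),x)$.
These data have product structure near the boundary and come from $\Sigma$ when $t=0$.
Nothing else changes.

Let again $q=\Pi_0(1)$.
Imposing the complementary (anti-Atiyah-Patodi-Singer) boundary conditions replaces $p$ and $q$ by $1-p$ and $1-q$ in Theorem~\ref{thm:Fredholm}.
This interchanges $\ker T=\im p\cap\ker q$ and $\ker T^*=\ker p\cap\im q$.
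So the resulting operator $D_\aAPS$ is Fredholm and
$$
\ind[D_\APS]=-\ind[D_\aAPS]=\dim\ker[D_\APS]-\dim\ker[D_\aAPS].
$$

The smoothness of both kernels \cite[Thm.~3.5]{BS} can be read off from \eqref{eq:key}.
For real $k\ge0$, the norm of the Sobolev space $H^k$ over $\Sigma$ is equivalent to $\||A_t-a|^k\cdot\|$, uniformly on a gap interval.
Hence $R$, $\dot R$ and $\ddot R$ have norm $O((1+|\lambda|)^{\theta-1})$ as maps $H^k\to H^{k+\theta}$ for $0\le\theta\le1$.
It follows that $K$ and $\dot K$ are uniformly bounded as maps $H^k\to H^{k+1/2}$.
By the energy estimates, $Q$ and $Q^*$ are uniformly bounded on each $H^k$.
As eigenspinors are smooth, the proof of Corollary~\ref{cor:compact} now shows that $p-q$ maps $H^k$ to $H^{k+1/2}$.
The initial value $x$ of an element of either kernel satisfies $x=\pm(p-q)x$.
So $x$ is smooth, and then so is the solution $Qx$.

The proof of Lemma~\ref{lem:key} does not use that $A_t$ is a differential operator.
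It applies to any selfadjoint family whose domain $W$ is constant and compactly embedded in $\HH$, and which is of class $C^2$ in the norm of bounded operators $W\to\HH$.
One takes $x,y\in W$ and uses the unitary evolution as constructed in \cite{vdDR}.
For such families the Fredholm hypothesis of \cite{vdDR} is therefore automatic.

The microlocal methods yield more than the index.
Our argument says nothing about the wavefront sets of parametrices \cite{BS,SW}, and it does not cover the local index theorem or the non-selfadjoint boundary operators of \cite{BSlocal}.


\begin{thebibliography}{99}

\bibitem{APS1}
M.~F.~Atiyah, V.~K.~Patodi, and I.~M.~Singer.
Spectral asymmetry and Riemannian geometry.~I.
\emph{Math. Proc. Cambridge Philos. Soc.} 77 (1975), 43--69.

\bibitem{APS3}
M.~F.~Atiyah, V.~K.~Patodi, and I.~M.~Singer.
Spectral asymmetry and Riemannian geometry.~III.
\emph{Math. Proc. Cambridge Philos. Soc.} 79 (1976), 71--99.

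\bibitem{ASS}
J.~Avron, R.~Seiler, and B.~Simon.
The index of a pair of projections.
\emph{J. Funct. Anal.} 120 (1994), 220--237.

\bibitem{ASY}
J.~E.~Avron, R.~Seiler, and L.~G.~Yaffe.
Adiabatic theorems and applications to the quantum Hall effect.
\emph{Comm. Math. Phys.} 110 (1987), 33--49.

\bibitem{BGM}
C.~B\"ar, P.~Gauduchon, and A.~Moroianu.
Generalized cylinders in semi-Riemannian and spin geometry.
\emph{Math. Z.} 249 (2005), 545--580.

\bibitem{BH}
C.~B\"ar and S.~Hannes.
Boundary value problems for the Lorentzian Dirac operator.
In \emph{Geometry and Physics, Vol.~I}. Oxford University Press, 2018.

\bibitem{BS}
C.~B\"ar and A.~Strohmaier.
An index theorem for Lorentzian manifolds with compact spacelike Cauchy boundary.
\emph{Amer. J. Math.} 141 (2019), 1421--1455. arXiv:1506.00959.

\bibitem{BSlocal}
C.~B\"ar and A.~Strohmaier.
Local index theory for Lorentzian manifolds.
arXiv:2012.01364.

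\bibitem{Baum}
H.~Baum.
\emph{Spin-Strukturen und Dirac-Operatoren \"uber pseudoriemannschen Mannigfaltigkeiten}.
Teubner, Leipzig, 1981.

\bibitem{BeSa}
A.~N.~Bernal and M.~S\'anchez.
Further results on the smoothability of Cauchy hypersurfaces and Cauchy time functions.
\emph{Lett. Math. Phys.} 77 (2006), 183--197.

\bibitem{DDMS}
D.-A.~Deckert, D.~D\"urr, F.~Merkl, and M.~Schottenloher.
Time evolution of the external field problem in QED.
arXiv:0906.0046.

\bibitem{DGM}
N.~Drago, N.~Gro{\ss}e, and S.~Murro.
The Cauchy problem of the Lorentzian Dirac operator with APS boundary conditions.
arXiv:2104.00585.

\bibitem{vdDR}
K.~van den Dungen and L.~Ronge.
The APS-index and the spectral flow.
\emph{Oper. Matrices} 15 (2021), 1393--1416. arXiv:2004.01085.

\bibitem{Friedrichs}
K.~O.~Friedrichs.
Symmetric hyperbolic linear differential equations.
\emph{Comm. Pure Appl. Math.} 7 (1954), 345--392.

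\bibitem{Howland}
J.~S.~Howland.
Floquet operators with singular spectrum.~II.
\emph{Ann. Inst. H. Poincar\'e Phys. Th\'eor.} 50 (1989), 325--334.

\bibitem{IR}
O.~Islam and L.~Ronge.
A Lorentzian equivariant index theorem.
arXiv:2602.16547.

\bibitem{Kato}
T.~Kato.
On the adiabatic theorem of quantum mechanics.
\emph{J. Phys. Soc. Japan} 5 (1950), 435--439.

\bibitem{LM}
E.~Langmann and J.~Mickelsson.
Scattering matrix in external field problems.
\emph{J. Math. Phys.} 37 (1996), 3933--3953.

\bibitem{Mueller}
O.~M\"uller.
A note on invariant temporal functions.
\emph{Lett. Math. Phys.} 106 (2016), 959--971.

\bibitem{Nenciu}
G.~Nenciu.
Linear adiabatic theory. Exponential estimates.
\emph{Comm. Math. Phys.} 152 (1993), 479--496.

\bibitem{SW}
D.~Shen and M.~Wrochna.
An index theorem on asymptotically static spacetimes with compact Cauchy surface.
\emph{Pure Appl. Anal.} 4 (2022), 727--766. arXiv:2104.02816.

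\bibitem{Taylor}
M.~E.~Taylor.
\emph{Pseudodifferential Operators}.
Princeton University Press, 1981.

\end{thebibliography}

\end{document}
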